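\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\begin{document}
\title{Optimal discrete jumping for Thouless pumping with factorially small error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thouless pumping can be driven by jumping between finitely many Hamiltonians, but the known error bound for this scheme decays only as a power of the number of jumps. Here we show that the error can be made factorially small. Starting from the dispersive ground state of the Rice--Mele chain, we alternate the two fully dimerized Hamiltonians $P$ times and apply one on-site pulse at each end. For suitable dwell times, the largest interband amplitude in the Brillouin zone behaves as $(c/P)^P$, with $c$ given by an elliptic integral. We determine this amplitude exactly for every even $P$ and prove that no sequence of $P$ dimerized pulses does better. We also prove that no finite sequence of jumps between translation-invariant finite-range Hamiltonians pumps this state without error, and we derive a sharp speed limit for error-free continuous driving.
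\end{abstract}

\maketitle

\section{Introduction}

A band insulator whose parameters are carried slowly around a loop transports an integer number of particles per cycle~\cite{Thouless1983}. This effect has been observed with ultracold atoms and photons~\cite{Nakajima2016,Lohse2016,Citro2023}. At finite speed, interband transitions spoil the quantization~\cite{Privitera2018}. Counterdiabatic driving suppresses them at the cost of additional couplings~\cite{Liu2025,Chiel2024,Chansky2026}. Malikis and Cheianov found an exact nearest-neighbor pump, which needs continuously varying complex hopping amplitudes~\cite{Malikis2022}.

Discrete control offers a different route. Building on adiabatic jumping for qubits~\cite{Wang2016,Xu2019}, Yu, Wu, and Wang showed that it suffices to apply the Rice--Mele Hamiltonian at $P$ equally spaced points of the loop~\cite{Yu2026}. Their scheme removes the transitions at one quasimomentum and bounds the remaining amplitudes by $O(P^{-1/2})$. General digital adiabatic schemes with smooth end points converge faster than any power~\cite{An2025}, and exponential convergence has been reported~\cite{Lu2025}. Stepwise and dimerized pumps can even be exact when the initial state is a flat-band state~\cite{Budich2017,Hockendorf2021,Chiel2024}. Time-optimal protocols are known for a single quasimomentum~\cite{Makarevich2026}. To our knowledge, it has remained open how accurately $P$ jumps can pump an entire dispersive band.

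In this work, we solve this problem exactly for jumps between dimerized Hamiltonians. The optimal error behaves as $(c/P)^P$ and thus decays faster than any exponential. The optimal sequence uses only real couplings. For the parameters of Ref.~\cite{Yu2026} and $P=8$, it keeps the transition probability below $2.4\times10^{-10}$ at every quasimomentum. We also show that the error of a jumping scheme can never be zero, and we find the smallest period of an exact continuous pump at given hopping strength, a question left open in Ref.~\cite{Malikis2022}.

Our main tool is a sum rule that expresses the pumped charge through the complex zeros of the survival amplitude. To turn the optimal amplitude into pulses we use the factorization technique of quantum signal processing~\cite{Low2016,Haah2019}. That technique is known to give factorial convergence in Hamiltonian simulation~\cite{Low2017}, and it has been combined with bond pulses for state preparation~\cite{YuGao2026}.

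The rest of the paper is arranged as follows. Section~\ref{sec:theory} presents the optimal sequence. Section~\ref{sec:results} gives its performance and the limits on exact pumping, and Sec.~\ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{Theory for optimal jumping}\label{sec:theory}

\subsection{Thouless pumping}

We consider the Rice--Mele chain~\cite{RiceMele1982} with sites $A$ at positions $m$ and sites $B$ at $m+1/2$, and set $\hbar=1$. With $w=e^{ik/2}$ and $z=w^2$, the Bloch Hamiltonian is
\begin{gather}
H=VX+\lambda Y+\mu\sigma_z,\\
X=\begin{pmatrix}0&w\\ w^{-1}&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&w^{-1}\\ w&0\end{pmatrix}.\nonumber
\end{gather}
As in Ref.~\cite{Yu2026}, the loop $H(\phi)$ is defined by
\begin{equation}\label{eq:loop}
V,\lambda=J\pm\delta_0\sin\phi,\qquad \mu=\Delta_0\cos\phi,
\end{equation}
with $J\neq0$ and $\delta_0,\Delta_0>0$. The system starts in the lower band of
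\begin{equation}
H_0=H(0)=h\sigma_x+\Delta_0\sigma_z,\qquad h=2J\cos\tfrac k2 .
\end{equation}
We write $|\pm\rangle$ for the eigenvectors of $H_0$ and $\pm E$ for its eigenvalues. Define $\kappa,s\in(0,1)$ by
\begin{equation}
\kappa=\frac{2|J|}{\sqrt{4J^2+\Delta_0^2}}=\frac{2\sqrt s}{1+s}.
\end{equation}
Then $E^2=(J^2/s)(1+sz)(1+s/z)$. The complete elliptic integrals of the first kind with moduli $\kappa$ and $\sqrt{1-\kappa^2}$ are denoted by $K$ and $K'$.

Let $U(k)$ be the evolution operator for one cycle. The survival amplitude, the transition probability, and the error are
\begin{equation}
\xi=\langle-|U|-\rangle,\quad p=1-|\xi|^2,\quad \epsilon=\max_k\sqrt{p(k)}.
\end{equation}
When $\epsilon<1$, we define the charge of the cycle as the integer
\begin{equation}
Q=-\frac1{2\pi}\int_{-\pi}^{\pi}\partial_k\arg\xi\,dk .
\end{equation}
When $\epsilon=0$, $Q$ is exactly the transported charge, and in the adiabatic limit it is the Chern number~\cite{Malikis2022}. Our aim is to minimize $\epsilon$ at a given $Q\neq0$.

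\subsection{Thouless pumping via optimal jumping}

A \emph{dimerized pulse} is a stage of the evolution during which one of the two hoppings is zero. The other hopping may be complex, and both it and $\mu$ may depend on time. We say that $U$ has \emph{range} $P$ if $\det U=1$ and its entries contain only the powers $w^{-P},\dots,w^P$. Any sequence of $P$ dimerized pulses, with arbitrary on-site pulses inserted, has range $P$.

The sequences that we use are much more restricted:
\begin{equation}\label{eq:seq}
U=S\,e^{-i\theta_PD_P}\cdots e^{-i\theta_1D_1}S^\dagger,\quad S=e^{-i\pi\sigma_z/4},
\end{equation}
where the $D_j$ are alternately $X$ and $Y$.

To state the optimal error, let $\beta(x)=x^P(s-x)/(1-sx)$ and
\begin{multline}\label{eq:F}
F_P(\rho)=\frac1{2\pi\kappa K'}\int_0^s\ln\frac{1+\rho/\beta(x)}{1+\rho\beta(x)}\\
\times\frac{dx}{\sqrt{x(1-x/s)(1-sx)}} .
\end{multline}
This function increases strictly from $0$ to $(P+1)/2$ on $0\le\rho\le1$. For $P\ge2|Q|\ge2$ we can therefore define $\rho_P$ and $\epsilon_P$ by
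\begin{equation}\label{eq:opt}
F_P(\rho_P)=|Q|,\qquad \epsilon_P=\frac{2\sqrt{\rho_P}}{1+\rho_P}.
\end{equation}
Our main result has three parts.

(i) \emph{Every evolution of range $P$ with charge $Q$ has $\epsilon\ge\epsilon_P$} (Appendix~\ref{app:lower}).

(ii) \emph{For even $P$, a sequence of the form~\eqref{eq:seq} has charge $Q$ and $\epsilon=\epsilon_P$. Its angles obey $\theta_{P+1-j}\equiv-\theta_j\not\equiv0$ modulo $\pi$, and}
\begin{equation}\label{eq:p}
p(k)=\epsilon_P^2\,\frac{\left[\sin\frac{(P+1)k}2+s\sin\frac{(P-1)k}2\right]^2}{1+s^2+2s\cos k}
\end{equation}
(Appendix~\ref{app:constr}, which also gives the angles).

(iii) \emph{At fixed $Q$ and $s$,}
\begin{equation}\label{eq:asym}
\epsilon_P=2\sqrt s\left(\frac{\pi|Q|\kappa K'}{2P}\right)^{P}\left[1+O(P^{-1})\right]
\end{equation}
(Appendix~\ref{app:est}).

The scaling has a simple origin. The charge is a weighted count of the zeros of $1-p$ in the disk $|z|<1$ (Appendix~\ref{app:sum}), and there are at most $P+1$ of them. A small error pushes $P$ of these zeros toward $z=0$, where each has a weight of order $|z|^{1/2}\sim\epsilon^{1/P}$. The charge can thus be maintained as long as $P\epsilon^{1/P}$ is of order one.

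We now realize Eq.~\eqref{eq:seq} by jumping. For $\delta_0=|J|$, which is the case simulated in Ref.~\cite{Yu2026}, the two Hamiltonians $H(\pm\pi/2)$ are $2JX$ and $2JY$. We alternate between them with dwell times $t_j\in(0,\pi/2|J|)$ fixed by $2Jt_j\equiv\theta_j$ modulo $\pi$. The symmetry of the angles gives
\begin{equation}\label{eq:time}
\sum_{j=1}^Pt_j=\frac{P\pi}{4|J|}.
\end{equation}
The factors $S^\dagger$ and $S$ are produced by $\mu=\mp\Delta_0$, applied for a time $\pi/4\Delta_0$ with the hopping switched off. These two pulses are the only settings that are not on the loop. They cancel between consecutive cycles.

For $\delta_0>|J|$, no setting off the loop is needed. The four points with $\sin\phi=\pm J/\delta_0$ give $2JX\pm\mu_1\sigma_z$ and $2JY\pm\mu_1\sigma_z$, where $\mu_1=\Delta_0(1-J^2/\delta_0^2)^{1/2}$. Each pair rotates the pseudospin of a dimer about two nonparallel axes. Any rotation is a product of at most $n_0$ such rotations, with $n_0$ depending only on the angle between the axes~\cite{Lowenthal1971}. This applies to every factor of Eq.~\eqref{eq:seq}, including $S$. Hence at most $n_0(P+2)$ jumps among four points of the loop achieve the error $\epsilon_P$.

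\section{Analytical results}\label{sec:results}

We first consider the shortest sequence, $P=2$ with $Q=1$. Multiplying out Eq.~\eqref{eq:seq} with $\theta_2=-\theta_1$ and matching Eq.~\eqref{eq:p} gives $D_1=Y$, $D_2=X$, and
\begin{equation}
\cot\theta_1=\operatorname{sgn}(J)\frac{\sqrt s}{2},\qquad \epsilon_2=\frac{\sqrt s}{1+s/4}.
\end{equation}
In the flat-band limit $s\to0$, this reduces to the familiar pair of complete swaps.

Next we take the parameters of Ref.~\cite{Yu2026}, $\Delta_0=2|J|=2\delta_0$, and $Q=1$. Then $s=3-2\sqrt2$ and $\kappa K'=1.3110\ldots$, so that
\begin{equation}
\epsilon_P\simeq0.83\,(2.06/P)^P .
\end{equation}
The explicit inequality~\eqref{eq:Flow} gives the rigorous bounds
\begin{equation}\label{eq:numbers}
\epsilon_8<1.53\times10^{-5},\qquad \epsilon_{12}<6\times10^{-10}.
\end{equation}
The duration~\eqref{eq:time} equals the period $P\pi/2\Delta_0$ used in Ref.~\cite{Yu2026}. The two on-site pulses add $\pi/2\Delta_0$ to it.

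These errors also control the transport in real space. The mean displacement of a Wannier state, in unit cells, obeys
\begin{equation}\label{eq:dx}
|\Delta x-Q|\le\frac{\epsilon_P}2+\frac{(P+1)\epsilon_P^2}{2\sqrt{1-\epsilon_P^2}}
\end{equation}
(Appendix~\ref{app:est}). The right-hand side is below $8\times10^{-6}$ in the example with $P=8$. A filled band of $N$ cells returns to its ground state with probability $\prod_k[1-p(k)]\ge1-N\epsilon_P^2$. Therefore $O(\ln N/\ln\ln N)$ jumps make the many-body fidelity tend to one.

Finally, we ask whether other controls could remove the error altogether. Appendix~\ref{app:exact} proves two further statements.

(iv) \emph{If $U$ is generated by finitely many jumps between translation-invariant, finite-range Hamiltonians on this lattice, then $\epsilon=0$ implies $Q=0$.} These Hamiltonians may be dispersive and may have complex hoppings beyond nearest neighbors.

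(v) \emph{Let the hoppings $V(t)$, $\lambda(t)$ be complex and $\mu(t)$ real, all piecewise continuous on $[0,T]$. If $\epsilon=0$, then}
\begin{equation}\label{eq:speed}
\int_0^T\left|\operatorname{Im}\sqrt{V\lambda}\right|dt\ \ge\ |Q|\,\kappa K',
\end{equation}
\emph{and equality can be attained.} Here $V$ multiplies $|A,m\rangle\langle B,m|$ and $\lambda$ multiplies $|B,m\rangle\langle A,m+1|$.

It follows from (v) that real hoppings of equal sign never give an exact pump in finite time. In particular, no function $\phi(t)$ does so on the loop~\eqref{eq:loop} when $\delta_0\le|J|$. An exact pump with $|V\lambda|\le J_{\max}^2$ needs $T\ge|Q|\kappa K'/J_{\max}$, and a protocol from the family of Ref.~\cite{Malikis2022} reaches this limit. Unlike the bound set by the maximal current~\cite{Kang2026}, Eq.~\eqref{eq:speed} depends on the phase of $V\lambda$ and on the initial band.

\section{Conclusion and discussion}\label{sec:conclusion}

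We have found the most accurate way to pump the Rice--Mele ground state with an even number $P$ of dimerized pulses. The error decays as $(c/P)^P$, compared with the $O(P^{-1/2})$ bound for equally spaced jumping. The same constant $\kappa K'$ sets both this rate and the speed limit of exact continuous pumps.

The result has three limitations. First, the construction needs access to the dimerized Hamiltonians, so it does not apply within a loop with $\delta_0<|J|$. Second, optimality is proved among evolutions of range $P$. For jumps between dispersive Hamiltonians we have shown only that the error is nonzero. Third, the accuracy relies on calibrated pulse areas. An amplitude error $H\to(1+\eta)H$ can add up to $|\eta|(P+1)\pi/2$ to $\epsilon$ in the realization with $\delta_0=|J|$. The shapes of the pulses are irrelevant as long as they do not overlap.

\appendix

\section{Sum rule for the charge}\label{app:sum}

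Write $U=a-i\,\mathbf b\cdot\boldsymbol\sigma$ with $\det U=1$, and let $c=hb_x+\Delta_0b_z$. The diagonal elements of $U$ in the eigenbasis of $H_0$ are
\begin{equation}\label{eq:xi}
\xi=a+\frac{ic}E,\qquad\tilde\xi=a-\frac{ic}E,\qquad\xi\tilde\xi=1-p .
\end{equation}
The functions $a$ and $c$ are real for real $k$. Since $U(-w)=\sigma_zU(w)\sigma_z$, they depend only on $z$.

We remove the square root in $E$ with Jacobi functions of modulus $\kappa$. Setting $k=2\operatorname{am}u$ gives
\begin{equation}
w=\operatorname{cn}u+i\operatorname{sn}u,\qquad E=\sqrt{4J^2+\Delta_0^2}\,\operatorname{dn}u .
\end{equation}
The following facts are standard consequences of the properties of these functions~\cite{WW}. Both $z$ and $E$ live on the torus with periods $2K$ and $4iK'$. The map $\iota:u\mapsto2iK'-u$ preserves $z$ and reverses $E$, so it exchanges $\xi$ and $\tilde\xi$. Elliptic functions invariant under $\iota$ are rational in $z$. The fixed points of $\iota$ are $\pm iK'$, where $z=0,\infty$ and $E$ has simple poles, and $K\pm iK'$, where $z=-s^{\pm1}$ and $E$ has simple zeros. Near $iK'$ we have $w\simeq i\kappa(u-iK')/2$.

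The cylinder $\mathcal C=\{0<\operatorname{Im}u<K'\}$, taken modulo $2K$, maps conformally onto the unit disk in $z$ slit along $[-s,0]$. The line $\operatorname{Im}u=K'$ covers the slit twice. At $z=-x$ on the slit, $du=dk/(2\operatorname{dn}u)$ gives
\begin{equation}\label{eq:du}
|du|=\frac{dx}{\kappa\sqrt{x(1-x/s)(1-sx)}} .
\end{equation}

Let $f$ be meromorphic with period $2K$, with no zeros or poles on the real axis, and with winding number $\nu$ along it. Let $L_f(y)$ be the mean of $\ln|f|$ on the line $\operatorname{Im}u=y$. Jensen's formula in the variable $e^{i\pi u/K}$ reads
\begin{equation}\label{eq:jensen}
\frac K\pi\left[L_f(y)-L_f(0)\right]=-\nu y+\sum\pm\,(y-\operatorname{Im}u).
\end{equation}
The sum runs over the zeros ($+$) and poles ($-$) with $0<\operatorname{Im}u<y$, counted with multiplicity.

Now let $U$ have finite range and $\epsilon<1$. We apply Eq.~\eqref{eq:jensen} to $f=\xi/\tilde\xi$ at $y=K'$. Here $\nu=-2Q$ and $L_f(0)=0$. Also $L_f(K')=0$, because $\iota$ maps that line to itself and $f$ to $1/f$. With the weight $\omega=1-\operatorname{Im}u/K'>0$ we obtain the sum rule
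\begin{equation}\label{eq:sum}
2Q=\sum_{u\in\mathcal C:\ \tilde\xi=0}\omega-\sum_{u\in\mathcal C:\ \xi=0}\omega .
\end{equation}

\section{Lower bound on the error}\label{app:lower}

Define the Blaschke product
\begin{equation}
\mathcal B(z)=z^P\frac{z+s}{1+sz}.
\end{equation}
On the slit, $|\mathcal B(-x)|=\beta(x)<1$, so $F_P$ is strictly increasing. Applying Eqs.~\eqref{eq:du} and \eqref{eq:jensen} to $\mathcal B$, which has $\nu=P+1$ and no zeros in $\mathcal C$, gives $F_P(1)=(P+1)/2$.

Let $U$ have range $P$, and write its error as $\epsilon=2\sqrt\rho/(1+\rho)$ with $0\le\rho<1$. The function $E^2(1-p)=a^2E^2+c^2$ is a positive trigonometric polynomial in $k$ of degree at most $P+1$. By the Fej\'er--Riesz theorem, $1-p=|\Gamma|^2$ on $|z|=1$, where $(1+sz)\Gamma(z)$ is a polynomial of degree at most $P+1$ without zeros in the closed disk. The maximum principle for $\Gamma$ and $1/\Gamma$ gives $m\le|\Gamma|\le1$ in the disk, with
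\begin{equation}
m=\sqrt{1-\epsilon^2}=\frac{1-\rho}{1+\rho}.
\end{equation}
The function $\Gamma^\sharp(z)=\mathcal B(z)\overline{\Gamma(1/\bar z)}$ is analytic in the closed disk, and $1-p=\Gamma\Gamma^\sharp/\mathcal B$.

We bound $\Gamma^\sharp/\Gamma$ by an argument familiar from Bernstein-type inequalities for polynomials~\cite{Aziz1988}. Let $c_0$ be a constant with $|c_0|>1$ or $|c_0|<m$. Then $\Gamma-c_0$ has no zeros in the closed disk, and on the circle it has the same modulus as $\Gamma^\sharp-\bar c_0\mathcal B$. Hence
\begin{equation}
|\Gamma^\sharp-\bar c_0\mathcal B|\le|\Gamma-c_0|\qquad(|z|\le1).
\end{equation}
At a given $z$, choose $\arg c_0=\arg\Gamma(z)$ and let $|c_0|$ tend to $1$ and to $m$ in turn. This gives
\begin{align}
|\Gamma|+|\Gamma^\sharp|&\le1+|\mathcal B|,\\
|\Gamma|-|\Gamma^\sharp|&\ge m\,(1-|\mathcal B|).
\end{align}
Dividing one inequality by the other yields
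\begin{equation}\label{eq:pick}
\left|\frac{\Gamma^\sharp}{\Gamma}\right|\le\frac{|\mathcal B|+\rho}{1+\rho|\mathcal B|}.
\end{equation}

Now consider $f=\Gamma^\sharp/(\mathcal B\Gamma)=(1-p)/\Gamma^2$. On the circle it has modulus one and winding number zero. In $\mathcal C$ it has no poles and the same zeros as $\xi\tilde\xi$. Equations~\eqref{eq:du}--\eqref{eq:sum} and \eqref{eq:pick} give
\begin{equation}\label{eq:chain}
2|Q|\le\sum_{u\in\mathcal C:\ p=1}\omega=\frac{K}{\pi K'}L_f(K')\le2F_P(\rho).
\end{equation}
Thus $\rho\ge\rho_P$, which proves (i).

\section{Construction of the sequence}\label{app:constr}

Let $P$ be even and $\rho=\rho_P$. We may take $Q>0$, because $k\to-k$ preserves $H_0$, exchanges $X$ and $Y$, and reverses $Q$.

\emph{Transition probability.} Choose $\Gamma=(1+\rho\mathcal B)/(1+\rho)$, that is,
\begin{equation}
p=\frac{\rho\,(2-\mathcal B-\mathcal B^{-1})}{(1+\rho)^2}.
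\end{equation}
This is Eq.~\eqref{eq:p}, and its maximum over real $k$ is $\epsilon_P^2$. Equivalently, $p=g^2/E^2$ with
\begin{equation}\label{eq:g}
g=\pm\frac{\epsilon_P|J|}{\sqrt s}\left[\sin\tfrac{(P+1)k}2+s\sin\tfrac{(P-1)k}2\right].
\end{equation}

The zeros of $1-p$ in the disk are the $P+1$ roots of $\mathcal B=-\rho$. On $[-s,1]$ we have $\mathcal B\ge0$, and on $[-1,-s]$ it increases from $-1$ to $0$. So one root lies in $(-1,-s)$ and the others form conjugate pairs. Let $u_0,\dots,u_P\in\mathcal C$ correspond to the roots. Complex conjugation of $z$ acts as $u\mapsto-\bar u$, and the real root has $\operatorname{Re}u\equiv K$. Since $\mathcal B=\beta$ on the slit, the last inequality in Eq.~\eqref{eq:chain} is an equality, so $\sum_n\omega(u_n)=2Q$. Therefore
\begin{equation}\label{eq:abel}
\sum_nu_n\equiv K+i(P+1-2Q)K'\pmod{2K}.
\end{equation}

\emph{Survival amplitude.} An elliptic function with equally many prescribed zeros and poles exists when their sums agree modulo the periods~\cite{WW}. By Eq.~\eqref{eq:abel}, there is thus a function $\xi(u)$ with periods $2K$ and $2iK'$, zeros at the points $-u_n$, a pole of order $P$ at $iK'$, and a simple pole at $K+iK'$. We normalize it by $\xi(0)=1$ and set $\tilde\xi(u)=\xi(-u)=\xi(\iota u)$.

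The function $p$ also has period $2iK'$, because this shift sends $z$ to $1/z$. Comparing zeros, poles, and values at $u=0$ gives
\begin{equation}
\xi\tilde\xi=1-p,\qquad\overline{\xi(\bar u)}=\tilde\xi(u).
\end{equation}
In $\mathcal C$, the function $\tilde\xi$ vanishes at the $u_n$ and $\xi$ has no zeros. By Eq.~\eqref{eq:sum}, $\xi$ has charge $Q$.

\emph{Evolution operator.} Define $a=(\xi+\tilde\xi)/2$ and $c=E(\xi-\tilde\xi)/2i$. Both are invariant under $\iota$, so their poles at its fixed points have even order. They are therefore regular at $K\pm iK'$ and have order at most $P$ at $\pm iK'$. Hence they are real trigonometric polynomials in $k$ of degree at most $P/2$, with $a$ even and $c$ odd. They satisfy
\begin{equation}\label{eq:pell}
c^2+g^2=E^2(1-a^2).
\end{equation}

The function $\Delta_0-ih$ has two simple zeros, $w_1$ and $1/w_1$, at which $E^2=0$. By Eq.~\eqref{eq:pell}, we can choose the sign in Eq.~\eqref{eq:g} so that $c+ig$ vanishes at $w_1$. Being odd in $k$, it then vanishes at $1/w_1$ too. Thus
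\begin{equation}
b_z+ib_x=\frac{c+ig}{\Delta_0-ih}
\end{equation}
is a Laurent polynomial in $w$ of degree at most $P$. Its real and imaginary parts for real $k$ are
\begin{equation}
b_z=\frac{\Delta_0c-hg}{E^2},\qquad b_x=\frac{hc+\Delta_0g}{E^2}.
\end{equation}
Both are odd in $k$. Under $w\to-w$, $b_z$ is even and $b_x$ is odd. By Eq.~\eqref{eq:pell},
\begin{equation}\label{eq:Uopt}
U=a-i(b_x\sigma_x+b_z\sigma_z)
\end{equation}
lies in $SU(2)$, and by Eq.~\eqref{eq:xi} its survival amplitude is $\xi$. Its degree is exactly $P$, because $g=\Delta_0b_x-hb_z$ has degree $P+1$.

\emph{Angles.} We factorize $U$ by lowering its degree one step at a time, as in Ref.~\cite{Haah2019}. Let
\begin{equation}
R_X(\theta)=Se^{-i\theta X}S^\dagger=\begin{pmatrix}\cos\theta&-w\sin\theta\\ w^{-1}\sin\theta&\cos\theta\end{pmatrix},
\end{equation}
and let $R_Y(\theta)=Se^{-i\theta Y}S^\dagger$, which is the same matrix with $w\to1/w$. The matrices $U$, $R_X$, and $R_Y$ all have the form
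\begin{equation}
\begin{pmatrix}\alpha(w)&\gamma(w)\\-\gamma(1/w)&\alpha(1/w)\end{pmatrix},
\end{equation}
with unit determinant, real coefficients $\alpha_j,\gamma_j$, even $\alpha$, and odd $\gamma$. This form is preserved under products.

Suppose that such a matrix has degree $n\ge1$. The coefficient of $w^{2n}$ in its determinant gives $\alpha_n\alpha_{-n}=0$ for even $n$ and $\gamma_n\gamma_{-n}=0$ for odd $n$. Exchanging $w\leftrightarrow1/w$ and $X\leftrightarrow Y$ if necessary, we may assume that the coefficient of $w^{-n}$ vanishes. Multiply from the right by
\begin{align}
&R_Y(\theta),\quad\cot\theta=-\gamma_{n-1}/\alpha_n&&(n\text{ even}),\\
&R_X(\theta),\quad\cot\theta=\alpha_{n-1}/\gamma_n&&(n\text{ odd}).
\end{align}
This cancels the $w^n$ term and creates no $w^{-n}$ term, so the degree drops. At degree zero the matrix is $\pm1$, and the sign can be absorbed in one angle.

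We have thus written $U$ as a product of at most $P$ factors $R_X$, $R_Y$. Since $U$ has degree $P$, there are exactly $P$ factors, they alternate, and no $\sin\theta_j$ vanishes. This is Eq.~\eqref{eq:seq}.

An alternating product of $n$ factors with $\sin\theta_j\ne0$ has degree exactly $n$, so the factorization is unique modulo $\pi$. Equation~\eqref{eq:Uopt} gives $\sigma_yU^{-1}\sigma_y=U$, while $\sigma_yR_X(\theta)\sigma_y=R_Y(\theta)$. Uniqueness then forces $\theta_{P+1-j}\equiv-\theta_j$. This proves (ii).

\section{Calculation of the error and the displacement}\label{app:est}

Put $\rho=sr^P$. We use the elementary integral
\begin{equation}
I(r)=\int_0^\infty\ln\!\left[1+\Big(\frac rx\Big)^{P}\right]\frac{dx}{\sqrt x}=\frac{2\pi\sqrt r}{\sin(\pi/2P)}.
\end{equation}
The logarithm in Eq.~\eqref{eq:F} is nonnegative and decreasing in $\beta$. Moreover, $\beta\le sx^P$, and the weight is at least $x^{-1/2}$. Extending the integral to infinity and using $\ln(1+y)\le y$ for the two remainders, we find for $P\ge2$
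\begin{equation}\label{eq:Flow}
2\pi\kappa K'F_P(sr^P)\ge I(r)-2(r/s)^P .
\end{equation}
Whenever the right-hand side is at least $2\pi|Q|\kappa K'$, we have $\epsilon_P\le2\sqrt s\,r^{P/2}$. The choices $\sqrt r=0.256$ for $P=8$ and $\sqrt r=0.172$ for $P=12$ give Eq.~\eqref{eq:numbers}.

Equation~\eqref{eq:Flow} also shows that $r=O(P^{-2})$ at $\rho=\rho_P$. For an estimate in the other direction, drop the denominator in the logarithm of Eq.~\eqref{eq:F} and split the integral at $x=4r$.

For $x\le4r$, we have $\beta=sx^P[1+O(r)]$ and the weight is $x^{-1/2}[1+O(r)]$. Since $\ln(1+Cy)\le C\ln(1+y)$ for $C\ge1$, this part is at most $I(r)[1+O(r)]$. For $x>4r$, we have $\rho/\beta\le4^{-P}/(1-x/s)$. With $\ln(1+y)\le4y^{1/4}$, this part is $O(4^{-P/4})$. Combining the two directions gives
\begin{equation}
\sqrt r=|Q|\kappa K'\sin\frac\pi{2P}\left[1+O(P^{-2})\right].
\end{equation}
Substitution into $\epsilon_P=2\sqrt s\,r^{P/2}/(1+\rho_P)$ proves (iii).

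For the displacement, choose $|\pm\rangle$ real and let $\tan\vartheta=h/\Delta_0$. Primes denote $\partial_k$. Then $|\langle+|\partial_k|-\rangle|=|\vartheta'|/2$ and $\int_{-\pi}^\pi|\vartheta'|dk<\pi$. The final state is $|\psi\rangle=\xi|-\rangle+\chi|+\rangle$, where $|\chi|\le\epsilon_P$ and $\chi$ is imaginary by Eq.~\eqref{eq:Uopt}. The displacement is
\begin{equation}
\Delta x=\frac1{2\pi}\int_{-\pi}^\pi\langle\psi|i\partial_k|\psi\rangle\,dk .
\end{equation}
The integrand equals $-(1-p)(\arg\xi)'$ plus a cross term of modulus at most $\epsilon_P|\vartheta'|$. Each factor in Eq.~\eqref{eq:seq} has a derivative of norm at most $1/2$, so $|\xi'|\le P/2+\epsilon_P|\vartheta'|$. Together with $|\xi|\ge\sqrt{1-\epsilon_P^2}$, this gives Eq.~\eqref{eq:dx}.

\section{Limits on exact pumping}\label{app:exact}

Traces of the Hamiltonians contribute a phase without winding, so we may assume $\det U=1$. In both (iv) and (v), $a$ and $c$ are holomorphic for $z\ne0,\infty$. If $\epsilon=0$, then $\xi\tilde\xi=1$, and $c^2=E^2(1-a^2)$ vanishes at the zeros of $E$. Hence $\xi$ is holomorphic and nonzero on the torus punctured at $\pm iK'$.

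Near each puncture, $\iota$ is a half turn that sends $\xi$ to $1/\xi$. The winding number of $\xi$ around the puncture thus equals its own negative and is zero.

\emph{Proof of (iv).} Let $\pm E_j$ be the eigenvalues of the $j$th Hamiltonian. They are algebraic functions of $w$. Let $\mathbb F$ be the field generated by $w$, $E$, and the $E_j$. It is the function field of a compact Riemann surface that covers the torus with some number $n$ of sheets. Expanding each pulse in its spectral projectors writes $\xi$ and $\tilde\xi$ locally as finite sums of terms $Ae^f$ with $A,f\in\mathbb F$.

We use the classical fact that exponentials $e^f$ whose exponents are distinct modulo constants are linearly independent over $\mathbb F$. To see this, take a shortest relation, normalize one term to $1$, and differentiate. This forces $dA/A=-df$ for some nonconstant $f$. That is impossible, because $df$ has a multiple pole while $dA/A$ has only simple poles.

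The exponents modulo constants generate a torsion-free abelian group, which can be totally ordered. In the product $\xi\tilde\xi=1$, neither the highest nor the lowest term can cancel. So $\xi$ consists of a single term $Ae^f$. Summing $d\xi/\xi=dA/A+df$ over the sheets gives
\begin{equation}
n\,\frac{d\xi}\xi=\frac{d\mathcal N}{\mathcal N}+d\mathcal T,
\end{equation}
where the norm $\mathcal N$ of $A$ and the trace $\mathcal T$ of $f$ are elliptic functions. All residues of $d\xi/\xi$ and $d\mathcal T$ vanish. Hence $\mathcal N$ has no zeros or poles and is constant. Then $d\xi/\xi$ is exact, and $Q=0$.

\emph{Proof of (v).} As $w\to0$,
\begin{equation}
H=\frac{M(t)}w+O(1),\qquad M=\begin{pmatrix}0&\lambda^*\\V^*&0\end{pmatrix},
\end{equation}
so $\|U\|\le e^{C/|w|}$ for some constant $C$. The functions $\xi$ and $1/\xi$ are the eigenvalues of $U$. Near $u=iK'$, the function $\ln\xi$ is therefore single valued with real part at most $C/|w|$. This implies $\ln\xi=\zeta/w+O(1)$ for some constant $\zeta$.

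Let $v=u-iK'$. The function
\begin{equation}
\ln|\xi|-\operatorname{Re}\left[\frac{\pi\zeta}{i\kappa K}\cot\frac{\pi v}{2K}\right]
\end{equation}
is harmonic near the line $\operatorname{Im}v=0$ and odd in $v$. Its mean on that line is therefore zero. The mean of the cotangent on any line below it is $i$. Thus $L_\xi(y)\to\pi\operatorname{Re}\zeta/\kappa K$ as $y\uparrow K'$. Equation~\eqref{eq:jensen} gives $L_\xi(y)=\pi Qy/K$, so $\operatorname{Re}\zeta=Q\kappa K'$. For real $w\downarrow0$ we conclude that
\begin{equation}\label{eq:grow}
\liminf\,w\ln\|U\|\ge|Q|\kappa K'.
\end{equation}

On the other hand, $M$ has eigenvalues $\pm\sqrt{V^*\lambda^*}$. Fix $\eta>0$. At each time, triangularizing $M$ and rescaling one basis vector makes the norm of its anti-Hermitian part smaller than $|\operatorname{Im}\sqrt{V\lambda}|+\eta$. By piecewise continuity and compactness, $[0,T]$ splits into finitely many intervals with one such basis on each. The changes of basis cost a factor independent of $w$. Gr\"onwall's inequality then gives
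\begin{equation}
\limsup\,w\ln\|U\|\le\int_0^T\left|\operatorname{Im}\sqrt{V\lambda}\right|dt+\eta T .
\end{equation}
Comparing with Eq.~\eqref{eq:grow} and letting $\eta\to0$ proves Eq.~\eqref{eq:speed}.

For equality we use the sinh-Gordon construction of Ref.~\cite{Malikis2022}. Let $\ddot\varphi=-8J^2\sinh2\varphi$, with $\varphi(0)=0$ and $\dot\varphi(0)=2\Delta_0$. Take $V=-iJe^{\varphi}$, $\lambda=-iJe^{-\varphi}$, and $\mu=0$. Direct substitution shows that
\begin{equation}
\mathcal I(t)=Je^{\varphi}X+Je^{-\varphi}Y+\tfrac12\dot\varphi\,\sigma_z
\end{equation}
obeys $\dot{\mathcal I}=-i[H,\mathcal I]$ with $\mathcal I(0)=H_0$, so the state follows the lower band of $\mathcal I(t)$ exactly. Energy conservation, $\dot\varphi^2/4+4J^2\sinh^2\varphi=\Delta_0^2$, gives the period $\kappa K'/|J|$. In one period, $\mathcal I$ encircles the gap-closing point once, so $\epsilon=0$ and $|Q|=1$. Since $|\operatorname{Im}\sqrt{V\lambda}|=|J|$, Eq.~\eqref{eq:speed} is an equality for any number of periods.

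\end{document}
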